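\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{{\mathfrak G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Local extrema and caustics of $J_{10}$]{Local extrema and complements of caustics of the real $J_{10}$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A computer-free proof is given of V.A.~Vassiliev's theorem that the real singularities $J_{10}^1$ and $J_{10}^3$ have exactly 59 and 56 isotopy classes of Morse perturbations. The numbers of critical points of each index and the chirality of every class are also determined.
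\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The caustic of a deformation of a real function singularity consists of the parameter values for which the function has a degenerate real critical point. The components of its complement were counted for the simple singularities in \cite{sed}, \cite{sede}, \cite{Vsing}, and for the parabolic classes $X_9$, $P_8$, $J_{10}$ in \cite{Vx9}, \cite{Vp8}, \cite{V}. For the two real forms of $J_{10}$, Vassiliev \cite{V} found 59 and 56 components. His proof, the only one known to us, runs a program through almost five million ``virtual Morse functions''. It then returns from these combinatorial objects to polynomials by means of theorems of Jaworski \cite{Jaw}, \cite{Jaw2} and Livshits \cite{Liv}.

We obtain the same classification by hand, without these theorems and without vanishing cycles. The proof rests on three observations.

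First, to connect two Morse polynomials it suffices to carry the local extrema of one to those of the other. Additional extrema born on the way do no harm, because they can be cancelled (\S\S~\ref{sinv}, \ref{smark}). This helps because having a non-degenerate minimum at a given point is a convex condition.

Second, if a polynomial has the largest possible number of minima, then they lie on a canonical hyperbola. Restriction to it reduces the problem to real polynomials of degree nine in one variable with nine real roots and no term of degree six. This accounts for 72 of the 115 classes (\S~\ref{smin}).

Third, a polynomial with ten real critical points and extrema of both kinds can be deformed so that all its saddles lie on one level. It then factors, and the factorizations are easy to list (\S~\ref{smixed}).

The setting, the answer, and the sign invariants of \S~\ref{sfew} are due to Vassiliev \cite{V}, who also used products like those of \S~\ref{smixed} as examples. Deforming a function by moving its critical values is the method of Lyashko and Looijenga \cite{Lo}. Its limit behavior for parabolic singularities is studied in \cite{Jaw}, \cite{Jaw2}, \cite{HR}; we prove directly the estimate that we need, using a version of the ``tri-polynomial'' normal form of \cite{Ros}. Placing all saddles on one level goes back to \cite{AC}, \cite{GZ}, and Lemma \ref{ldiv} is akin to the results of \cite{FS} on expressive curves. The cancellation of extrema in families is in the spirit of \cite{Cerf}.

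\subsection{Main objects and standard facts (see, e.g., \cite{AVGZ})}

Give $x$ and $y$ the weights 2 and 1, and let $V_d$ be the space of real polynomials of weight at most $d$. If $f_6$ is the part of weight six of $f\in V_6$, we call $F(s)=f_6(s,1)$ the {\em principal cubic} of $f$. A {\em parabola} is a curve $x=\pi(y)$ with $\deg\pi\le2$; its {\em leading coefficient} is the coefficient of $y^2$, which may be zero.

\begin{definition}
For $e=1,3$, the space $\Phi_e$ consists of all $f\in V_6$ such that the coefficient of $x^3$ is positive and $F$ has three distinct roots, exactly $e$ of them real. A polynomial is {\em Morse} if its real critical points are non-degenerate. The {\em isotopy classes} of Morse perturbations of $J_{10}^e$ are the connected components of the set of Morse polynomials in $\Phi_e$.
\end{definition}

The connected group $\G$ of substitutions $(x,y)\mapsto(\alpha x+\pi(y),\beta y+\eta)$, where $\alpha,\beta>0$ and $\deg\pi\le2$, acts on $\Phi_e$. A unique substitution brings a given polynomial to the form
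\begin{equation}\label{nf}
f=x^3-3p(y)x+2q(y),\qquad p=p_4y^4+\dots,\quad q=q_6y^6+\dots,
\end{equation}
where $(p_4,q_6)=(\cos\theta,\sin\theta)$ and the polynomial
$$W=4q'^2-9pp'^2=144(q_6^2-p_4^3)y^{10}+120(2q_6q_5-3p_4^2p_3)y^9+\dots$$
has no term of degree nine. Let $X_e$ be the set of these normal forms. Then $\Phi_e\cong\G\times X_e$, and we pass freely between $\Phi_e$ and $X_e$. (The canonical versal deformations in \cite{V} are other cross-sections of the same action.) Define $\theta_0\in(0,\pi/2)$ by $\cos^3\theta_0=\sin^2\theta_0$. The manifold $X_e$ is a vector bundle of rank nine over an arc with ends $\pm\theta_0$: the arc $|\theta|<\theta_0$ for $e=3$, and $\theta_0<\theta<2\pi-\theta_0$ for $e=1$. The {\em dilations} $f\mapsto R^{-6}f(R^2x,Ry)$ act on its fibers.

\smallskip
(A) Every $f\in\Phi_e$ has ten complex critical points, counted with their Milnor numbers $\mu$, and they depend continuously on $f$. The gradient of $f$ tends to infinity at infinity, and the sum of its indices at the real critical points is $1-e$, as for $f_6$.

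\smallskip
(B) The space $V_6$ maps onto the ten-dimensional algebra $\R[x,y]/(f_x,f_y)$, and vectors tangent to the $\G$-orbit map to zero. Hence a neighborhood of $f$ in $X_e$ is the product of miniversal deformations of the critical points of $f$, a conjugate pair contributing one complex factor. In particular, the polynomials with at most eight distinct complex critical points form a set of codimension at least two.

\smallskip
(C) At a degenerate real critical point, $|\mathrm{ind}|<\mu$. Indeed, if the second differential is non-zero, then $|\mathrm{ind}|\le1$. Otherwise $\mu\ge4$, while $|\mathrm{ind}|\le2$ because $f_x=3(x^2-p)$ has at most four zeros on the boundary of a narrow rectangle around the point. So a degenerate point cannot arise by the merging of only real critical points of one Morse index.

\smallskip
(D) Suppose that the complex curve $f=0$ has $c$ irreducible components, and $r_P$ local branches at a singular point $P$. Then
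\begin{equation}\label{genus}
\sum_P(\mu_P+r_P-1)\le 6+2c .
\end{equation}
Indeed, its closure in the Hirzebruch surface ${\mathbb F}_2$ has arithmetic genus four, so $\sum\delta_P\le3+c$; and $2\delta_P=\mu_P+r_P-1$ by \cite{M}. Components of degree one in $x$ are complex parabolas. Any two components meet in $\C^2$, since $F$ has simple roots.

\subsection{Motions of critical values}

Let $X_e^\circ\subset X_e$ consist of the polynomials with ten distinct complex critical points $P_i$. The critical values $v_i=f(P_i)$ satisfy $\dot v_i=\dot f(P_i)$. By (B) they are local coordinates on $X_e^\circ$, subject only to being real at real points and conjugate at conjugate points. So any smooth {\em motion} $v_i(t)$ of the critical values of $f\in X^\circ_e$ respecting these conditions has, for small $t$, a unique {\em lift} $f_t\in X_e^\circ$. As long as the lift exists, it depends continuously on the data and stays in the isotopy class of $f$.

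We say that the lift ends in a {\em collision} $g$ at time $T$ if it exists on $[0,T)$ and $f_{t_j}\to g\in X_e\setminus X_e^\circ$ for some $t_j\to T$. We may assume that each critical point converges along this sequence, and we say that it is {\em absorbed} by its limit.

\begin{proposition}[see \S~\ref{slift}]\label{plift}
Consider a motion, $0\le t\le T$, during which the value at a real extremum never occurs more than four times among the $v_i(t)$. Suppose that either $f$ has both a minimum and a maximum, or the motion only raises minima and lowers maxima. Then the lift exists on $[0,T]$ or ends in a collision at some time $T'\le T$.
\end{proposition}

Here and below, minima, maxima and extrema are always local.

\section{Invariants of isotopy classes}\label{sinv}

\subsection{The passport}
The {\em passport} of a Morse polynomial is the pair $(m_-,m_+)$ of its numbers of minima and maxima. By (A), it has $m_-+m_++e-1$ saddles. Put
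$$n=5\ \text{ for } e=1,\qquad n=4\ \text{ for } e=3.$$
If any $f\in\Phi_e$ has $m$ non-degenerate extrema, then its other real critical points have total index $1-e-m$ and total Milnor number at most $10-m$. By (C) we get $m\le n$, and if $m=n$ then $f$ is Morse with ten real critical points. Such polynomials and their classes are called {\em maximal}. Those with $m_->0$ and $m_+>0$ are called {\em mixed}.

\subsection{Marked extrema}

\begin{definition}
The space $\M_e(a,b)$ consists of all polynomials $f\in\Phi_e$, Morse or not, together with a choice of $a$ non-degenerate minima and $b$ non-degenerate maxima of $f$. The chosen points are called {\em marked}.
\end{definition}

This space is a manifold, and forgetting the marks is a local diffeomorphism to $\Phi_e$. It contains all isotopy classes with passport $(a,b)$.

\begin{proposition}[see \S~\ref{smark}]\label{pmark}
Every connected component of $\M_e(a,b)$ contains exactly one isotopy class with passport $(a,b)$.
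\end{proposition}

Since $f$ is cubic in $x$, its minima have distinct $y$-coordinates. They are therefore ordered consistently along any path in $\M_e(a,b)$, and so are the maxima. Given an isotopy class $U$ and a set $S$ of its extrema, mark the points of $S$, and denote by $U|S$ the class provided by Proposition \ref{pmark}. Forgetting some marks along a path, we see that
\begin{equation}\label{trans}
(U|S)|S'=U|S'\quad\text{for } S'\subset S .
\end{equation}

\subsection{Two involutions}
The {\em up-down involution} $f\mapsto-f(-x,y)$ exchanges minima with maxima and $\theta$ with $-\theta$. The {\em reflection} $f\mapsto f(x,-y)$ preserves the passport. A class is {\em chiral} if the reflection takes it to a different class.

\section{Enumeration of isotopy classes}

\begin{table}[h]
\caption{Numbers of isotopy classes in $\Phi_1$ (left) and $\Phi_3$ (right)}\label{tab}
\begin{tabular}{|c|cccccc|}
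\hline
$m_+\backslash m_-$&0&1&2&3&4&5\\
\hline
0&1&1&1&1&2&18\\
1&1&1&1&1&2&\\
2&1&1&1&1&&\\
3&1&1&1&&&\\
4&2&2&&&&\\
5&18&&&&&\\
\hline
\end{tabular}\qquad
\begin{tabular}{|c|ccccc|}
\hline
$m_+\backslash m_-$&0&1&2&3&4\\
\hline
0&1&1&1&2&18\\
1&1&1&1&3&\\
2&1&1&2&&\\
3&2&3&&&\\
4&18&&&&\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[Vassiliev \cite{V}]\label{main}
1. The spaces $\Phi_1$ and $\Phi_3$ contain exactly $59$ and $56$ isotopy classes, distributed among the passports as in Table \ref{tab}.

2. A class in $\Phi_1$ is chiral if and only if $m_-\ge4$ or $m_+\ge4$.

3. The chiral classes in $\Phi_3$ are those with passports $(4,0)$, $(2,2)$, $(0,4)$, and two of the three classes with each of the passports $(3,1)$, $(1,3)$.
\end{theorem}

Up to the reflection there are thus 37 and 35 classes. In \cite{V} they are labeled by the output of the program (numbers of virtual Morse functions and $D$-graphs). We neither use nor recompute these labels; the classes are described geometrically instead.

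By the up-down involution, it is enough to treat the passports $(a,0)$ and the mixed ones. The former are covered by Propositions \ref{pfew} and \ref{p18}, and the latter by Propositions \ref{pmax} and \ref{prest}.

\section{Proof of Proposition \ref{plift}}\label{slift}

\begin{lemma}\label{lproper}
A sequence in $X_e$ with bounded critical values, along which $\theta$ stays away from $\pm\theta_0$, has a convergent subsequence.
\end{lemma}

\begin{proof}
Otherwise, dilate its members to the unit spheres of the fibers. In the limit we get $f\in X_e$ with $f\ne f_6$ and all critical values zero. By (\ref{genus}), $\sum(r_P-1)\le2c-4$. Since any two components meet, the curve $f=0$ consists of three parabolas $x=\pi_i(y)$ with a common point and no other intersections. So all $\pi_i-\pi_j$ are multiples of one square $(y-y_0)^2$, and so are the $\pi_i$, whose sum is zero. Then $W$ is a multiple of $(y-y_0)^{10}$. Hence $y_0=0$ and $f=f_6$, a contradiction.
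\end{proof}

\begin{lemma}\label{lmono}
If a motion only raises minima, then along its lift $\theta$ moves away from the end $\theta_0$ of its arc.
\end{lemma}

\begin{proof}
Let $H_i$ be the Hessian determinant at $P_i=(x_i,y_i)$. Generically $p'$ and $q'$ are coprime, and the $y_i$ are the ten distinct roots of $W$. The equations $x^2=p$, $3p'x=2q'$ of the critical points give $W'=p'H_i$ and $p'\dot v_i=2(p'\dot q-q'\dot p)$ at $y_i$. By Lagrange interpolation,
$$\sum_i\frac{\dot v_i}{H_i}=\sum_i\frac{2(p'\dot q-q'\dot p)(y_i)}{W'(y_i)}
=\frac{2p_4\dot q_6-3q_6\dot p_4}{36(q_6^2-p_4^3)}=\frac{2p_4^2+3q_6^2}{36(q_6^2-p_4^3)}\,\dot\theta .$$
By continuity, the outer terms agree on all of $X_e^\circ$. At a minimum $H_i>0$, so $\dot\theta\ge0$ in $X_1$ and $\dot\theta\le0$ in $X_3$.
\end{proof}

\begin{lemma}\label{lcusp}
Let $f_j\in X_e^\circ$ be a sequence with bounded critical values and $\theta\to\theta_0$, and let $Q_j$ be a maximum of $f_j$. Then, along a subsequence, at least five of the ten critical values of $f_j$ are equal to $f_j(Q_j)+o(1)$.
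\end{lemma}

\begin{proof}
We omit the index $j$. Since $p_4>0$, we can write $p=\pi^2+l$, where $\pi=\sqrt{p_4}\,y^2+\dots$ and $\deg l\le1$. Substituting $x+\pi$ for $x$ in (\ref{nf}) gives
$$x^3+3\pi x^2-3lx+(\pi^3-3p\pi+2q).$$
The coefficient $2(q_6-p_4^{3/2})$ of $y^6$ is non-zero and tends to zero. Translate $y$ to make $\pi$ even, and rescale $y$ to make this coefficient $\pm1$. Up to an additive constant, we obtain
\begin{equation}\label{tri}
A(x)+B(y)+z^2,\qquad z=xy/\varepsilon-\gamma,
\end{equation}
where $A=x^3+\dots$, $B=\pm y^6+\dots$, $A(0)=B(0)=0$ and $\varepsilon\to0$.

Dilations preserve this form and the number $\varepsilon$. The vector formed by $\gamma$ and the lower coefficients of $A,B$ is non-zero, since the critical points are distinct. Apply the dilation that makes it a unit vector, and pass to a subsequence with $(A,B,\gamma)\to(A_0,B_0,\gamma_0)$. We shall prove that

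(a) some critical value of (\ref{tri}) has a non-zero limit;

(b) $(x,y,z)\to0$ for at least five critical points, including the maximum.

\noindent
The dilation has divided the differences of critical values by $R^6$. So (a) and (b) imply that $R$ is bounded, and then (b) gives the lemma.

The critical points are the solutions of
\begin{equation}\label{sys}
2yz=-\varepsilon A'(x),\qquad 2xz=-\varepsilon B'(y),\qquad xy=\varepsilon(z+\gamma).
\end{equation}
They satisfy $xA'(x)=yB'(y)=-2z(z+\gamma)$. If this common value $w$ were unbounded, then $|x|,|y|,|z|$ would have orders $|w|^{1/3},|w|^{1/6},|w|^{1/2}$, contrary to the third equation. So the solutions are bounded, and by (\ref{sys}) their limits lie on the coordinate axes.

Near a point $(x_0,0,0)$ with $x_0\ne0$, the last two equations determine $y$ and $z$ as holomorphic functions of $x$ of size $O(\varepsilon)$. The first one becomes $A'(x)=O(\varepsilon)$. By Rouch\'e's theorem, the number of solutions tending to this point is the multiplicity of $x_0$ as a root of $A_0'$. In the same way, the non-zero limits on the other two axes are the non-zero roots of $B_0'(y)$ and of $z+\gamma_0$, with their multiplicities. The corresponding critical values tend to the critical values of $A_0$ and $B_0$ at these roots and to $\gamma_0^2$. If all these limits vanished, then $A_0$ and $B_0$ would be monomials and $\gamma_0=0$, contrary to our normalization. This proves (a).

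At the maximum, the second derivatives $A''+2y^2/\varepsilon^2$ and $B''+2x^2/\varepsilon^2$ are negative. Hence they are bounded, and $x,y=O(\varepsilon)$. The Hessian determinant is positive, so the mixed derivative $2xy/\varepsilon^2+2z/\varepsilon$ is bounded too, and $z=O(\varepsilon)$. Now (\ref{sys}) gives $A_0'(0)=B_0'(0)=\gamma_0=0$. So at most $1+4$ solutions have non-zero limits, which proves (b).
\end{proof}

Now suppose that the lift in Proposition \ref{plift} exists only on $[0,T')$, where $T'\le T$. It cannot accumulate at $\theta=\theta_0$ as $t\to T'$. This follows from Lemma \ref{lcusp} if $f$ has a maximum, and from Lemma \ref{lmono} if it has none. The up-down involution gives the same for $-\theta_0$. By Lemma \ref{lproper}, the lift has a limit point in $X_e$. This point is not in $X_e^\circ$, since otherwise the lift would extend. \qed

\section{Proof of Proposition \ref{pmark}}\label{smark}

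Call a motion {\em uniform} if the values at the real extrema have constant velocities and all other critical values are fixed. Call a uniform motion {\em tame} if at least eight of the $v_i(t)$ are distinct for every $t\in\R$.

For given velocities, the initial polynomials of non-tame motions form a closed subset of codimension at least two in $X_e^\circ$. Indeed, in the coordinates $v_i$ it is a finite union of subspaces of dimension at most $7+1$. The Morse polynomials outside $X_e^\circ$ also have codimension at least two by (B), since their degenerate critical points come in conjugate pairs. So tame motions start from a connected, open and dense subset of any connected open set of Morse polynomials.

\begin{lemma}\label{lcoll}
Let the lift of a tame motion end in a collision $g$. Then the degenerate critical points of $g$ are real and form a set of type $A_2$, $2A_2$ or $A_3$. Each of them absorbs either

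{\rm(i)} only real points, including an extremum, where every absorbed minimum rises and every absorbed maximum descends; or

{\rm(ii)} a descending minimum or a rising maximum, and two non-real points with a real critical value.
\end{lemma}

\begin{proof}
The polynomial $g$ has at least eight distinct critical points, which gives the list of types. A cubic or quartic in one variable with simple critical points has at least two critical values. So each degenerate point absorbs a point whose value moves, that is, a real extremum. In particular it is real. Assume by symmetry that it absorbs a minimum.

If all absorbed points are real, the normal forms show that every minimum among them lies below a neighboring saddle. The saddle's value is fixed and the two values have the same limit, so the minimum rises.

Otherwise, the local form is $\xi^2+\eta^4+\lambda_2\eta^2+\lambda_1\eta+\lambda_0$, with two non-real critical points. Their values are fixed and have the same limit, so they are equal and real. This forces $\lambda_1=0$ and $\lambda_2>0$. The minimum then lies above this value by $\lambda_2^2/4$, so it descends.
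\end{proof}

Call the components of the set of Morse polynomials in $\M_e(a,b)$ {\em chambers}. The {\em excess} of a chamber is the number of unmarked extrema; the chambers of excess zero are the isotopy classes with passport $(a,b)$. Outside a set of codimension two, chambers are separated by {\em walls} of type $A_2$, across which the excess changes by one.

It suffices to assign to each chamber $U$ a chamber $\kappa(U)$ of excess zero in the same component of $\M_e(a,b)$, so that $\kappa(U)=U$ for excess zero and $\kappa$ agrees on the two sides of every wall. Suppose that this has been done for the chambers of excess less than $k$ and the walls between them. Let $U$ have excess $k>0$.

Raise all unmarked minima and lower all unmarked maxima at unit speed. Let $U^*\subset U$ be the connected dense open set on which this motion is tame, and let $f\in U^*$. By the mountain pass theorem \cite{AR}, a function that is unbounded below and whose gradient tends to infinity has a critical value above its value at any strict minimum. So the highest real critical value cannot belong to a minimum, nor the lowest to a maximum, and the lift cannot exist forever. By Proposition \ref{plift}, it ends in a collision $g$ at some time $T$. Case (ii) of Lemma \ref{lcoll} does not occur, and in case (i) only unmarked extrema degenerate. Thus $g$ is again a marked polynomial.

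Take a small compact neighborhood $\Omega$ of $g$ with the product structure (B). Its Morse polynomials form a domain $\Omega^+\subset U$, where all points split from the degenerate ones are real, and one more domain (three more for $2A_2$, joined to each other by walls). These other domains have excess less than $k$. So $\kappa$ takes a single value on them, which we denote by $\kappa(f)$.

We check that $\kappa(f)$ is well defined and locally constant. By the normal forms, no other point of $\Omega$ has the same collection of critical values as $g$. Choose $\delta>0$ so that no point of $\partial\Omega$ has a collection within $2\delta$ of it. Choose $t_0\in(T-\delta,T)$ with $f_{t_0}$ inside $\Omega$. If $f'$ is close to $f$, then $f'_{t_0}\in\Omega^+$, and $f'_t$ cannot reach $\partial\Omega$ for $t_0\le t\le T+\delta$. Nor can this lift exist up to time $T+\delta$: an extremum would pass the level of its neighboring saddle, which is impossible in $\Omega^+$. So it ends in a collision inside $\Omega$. For $f'=f$ and arbitrarily small $\Omega$, this shows that $g$ is unique. For general $f'$, it shows that $\kappa(f')=\kappa(f)$.

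Since $U^*$ is connected, $\kappa(f)$ is a constant, which we take as $\kappa(U)$. Finally, let a wall separate $U$ from a chamber $U'$ of excess $k-1$. The same argument shows that a lift starting in $U^*$ close to a point of this wall ends on this wall. Hence $\kappa(U)=\kappa(U')$, and the induction is complete. \qed

\section{Polynomials without maxima}\label{smin}

For $f\in\Phi_3$, let $\sigma(f)$ be the point of local minimum of $F$, so that $F(\sigma(f))<0$. The restriction of $f\in V_6$ to a parabola with leading coefficient $s$ has the form $F(s)y^6+\dots$. Hence:

\smallskip
(E) A parabola contains at most three non-degenerate minima of $f$. If $e=3$ and its leading coefficient is $\sigma(f)$, it contains at most two.

\subsection{Non-maximal classes}\label{sfew}

\begin{proposition}\label{pfew}
There is one class with passport $(a,0)$ for $a<n-1$, and there are two for $a=n-1$. These two are chiral if $e=1$ and achiral if $e=3$.
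\end{proposition}

\begin{proof}
By Proposition \ref{pmark}, we must count the components of $\M_e(a,0)$.

For $e=1$, a {\em frame} is a sequence of four points $P_i=(x_i,y_i)$ with increasing $y_i$, not lying on a parabola. Its {\em sign} is that of the coefficient of $y^3$ in the cubic $x=\chi(y)$ through them. For $e=3$, a frame consists of three such points and a number $\sigma$ different from the leading coefficient of the parabola through them. Its sign is that of the difference of these two numbers. In both cases the frames of a given sign form a connected set. The reflection reverses the sign for $e=1$ and preserves it for $e=3$.

Say that $f\in V_6$ {\em fits} a frame if its coefficient of $x^3$ is positive, $P_1,\dots,P_a$ are non-degenerate minima of $f$, and, for $e=3$, $F(\sigma)<0=F'(\sigma)<F''(\sigma)$. The polynomials fitting a frame form a convex set. By (E), the marked points of an element of $\M_e(a,0)$ extend to a frame that it fits. For $a=n-1$ this frame is unique, so its sign is an invariant of components. For $a<n-1$ either sign can be chosen.

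Every frame is fitted by some polynomial. For $i=1,2,3$, let $\ell_i=x-\pi_i(y)$ define the parabola through the points of the frame other than $P_i$, with leading coefficient $\sigma$ if $e=3$. Then $\ell_i(P_i)\ne0$. The polynomials $u_i=(y-y_i)\ell_i$ vanish at all points of the frame, and at each of them two of the $du_i$ are independent. Put $w=0$ for $e=1$ and $w=\prod_{i=1}^3(y-y_i)$ for $e=3$. Both $\ell_1\ell_2\ell_3$ and $w^2$ are critical at all points of the frame. Hence
$$h=u_1^2+u_2^2+u_3^2+\varepsilon(\ell_1\ell_2\ell_3-w^2)$$
fits the frame for small $\varepsilon>0$. For $e=3$, its principal cubic is $3(s-\sigma)^2+\varepsilon((s-\sigma)^3-1)$.

Let $u=x-\chi(y)$ for $e=1$ and $u=u_1$ for $e=3$. Adding $Tu^2$ with $T\ge0$ preserves the fit. It adds to $F$ a positive constant times $T$ if $e=1$, and $T(s-\sigma)^2$ if $e=3$. For large $T$, this moves any compact family of polynomials fitting their frames into $\Phi_e$. In particular, both signs occur.

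Now let two marked polynomials fit frames of the same sign. Join each to the corresponding $h$ by a segment, and join the two polynomials $h$ along a path of frames. Adding $Tu^2$ moves this whole path into $\M_e(a,0)$. It remains to ensure that its endpoints stay in $\Phi_e$ while $T$ grows from zero. This is automatic for $e=3$. For $e=1$, it holds if all real critical values of $F$ are positive or there are none.

We arrange this beforehand. If $F$ has a negative critical value, write $F=\alpha(s-s_0)^3-\beta(s-s_0)^2-\delta$ with $\beta\ge0$ and $\delta>0$, where $s_0$ is the smallest root of $F'$. Some combination $\tilde u$ of $u_1$ and $u$ has $y(x-s_0y^2)$ as its part of weight three. Adding $t\tilde u^2$, $0\le t\le\beta$, keeps us in $\M_1(a,0)$ and turns $F$ into $\alpha(s-s_0)^3-\delta$. A small perturbation then makes $F'>0$.
\end{proof}

\subsection{Maximal classes}

\begin{lemma}\label{lnine}
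Consider the monic polynomials $N(x)$ of degree nine with nine distinct non-zero real roots and zero coefficient of $x^6$. Those with exactly $k$ negative roots form $d_k$ connected components, where
$$(d_0,\dots,d_9)=(0,1,2,3,3,3,3,2,1,0).$$
\end{lemma}

\begin{proof}
The cases $k=0,9$ are clear. Otherwise, write the roots as
$$\alpha_1<\dots<\alpha_k<0<\lambda\beta_1<\dots<\lambda\beta_{9-k},\qquad\beta_1=1,\quad\lambda>0.$$
The pair $(\alpha,\beta)$ ranges over a convex set. The coefficient of $x^6$ is $-\sum_iE_{3-i}(\alpha)E_i(\beta)\lambda^i$, where the $E_i$ are the elementary symmetric functions. Its non-zero terms have $3-\min(3,k)\le i\le\min(3,9-k)$. So it vanishes for at most
$$\min(3,k)+\min(3,9-k)-3=d_k$$
positive values of $\lambda$, counted with multiplicity.

On the other hand, it vanishes whenever $0$ is a root of the cubic $N^{(6)}$. By Rolle's theorem, this cubic has three distinct real roots. At least $\min(3,k)$ of them are negative for small $\lambda$, as one sees by putting $\lambda=0$. Likewise, at least $\min(3,9-k)$ are positive for large $\lambda$. Hence at least $d_k$ of them pass through $0$, and they do so at distinct values of $\lambda$. Our set is therefore the union of $d_k$ disjoint graphs of continuous functions $\lambda(\alpha,\beta)$.
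\end{proof}

\begin{proposition}\label{p18}
There are $18$ classes with passport $(n,0)$, and all are chiral.
\end{proposition}

\begin{proof}
{\em The hyperbola.} Let $f$ have $n$ minima. For $e=1$, consider the six-dimensional space $V_3$. For $e=3$, consider its five-dimensional subspace spanned by $V_2$ and $y(x-\sigma(f)y^2)$. This space contains some $u\ne0$ vanishing at all the minima.

The coefficient of $xy$ in $u$ is non-zero. Otherwise, since the minima have distinct $y$-coordinates, they would lie on a parabola if $e=3$, and on a graph $x=\chi(y)$ with $\deg\chi\le3$ if $e=1$. The first contradicts (E), and the second gives a polynomial in $y$ of degree at most nine with five non-degenerate minima. So $u$ is unique up to a factor, and we can take
$$u=(y-\eta)(x-\pi(y))-\beta,\qquad\deg\pi\le2,$$
where $\pi$ has leading coefficient $\sigma(f)$ if $e=3$. Moreover $\beta\ne0$, since otherwise $n-1$ minima would lie on the parabola $x=\pi(y)$, contrary to (E).

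The sign of $\beta$ is an isotopy invariant, and the reflection reverses it. It remains to find nine classes with $\beta>0$. The substitution $(x,y)\mapsto(\beta x+\pi(y+\eta),y+\eta)$ belongs to $\G$, depends continuously on $f$, and turns the curve $u=0$ into $xy=1$. So we must count the components of the set $Y$ of polynomials in $\Phi_e$ that have $n$ non-degenerate minima on this hyperbola and, if $e=3$, satisfy $\sigma(f)=0$.

{\em The restriction.} Put $\varphi(x)=f(x,1/x)$. The map $f\mapsto\varphi$ sends $V_6$ onto the space of Laurent polynomials $c_3x^3+\dots+c_{-6}x^{-6}$, with kernel $(xy-1)V_3$. Here $c_3$ and $c_{-6}$ are the coefficients of $x^3$ and $y^6$ in $f$. The image of $Y$ lies in the set $Z$ of those $\varphi$ that have $n$ non-degenerate minima and satisfy $c_3>0$ and, if $e=3$, $c_{-6}<0$.

The polynomial $N=x^7\varphi'/(3c_3)$ is an arbitrary monic polynomial of degree nine without the term $x^6$, since a derivative has no term $x^{-1}$. The non-degenerate minima of $\varphi$ are the non-zero roots of $xN$ at which $(xN)'>0$. The inequality $c_{-6}<0$ says that $(xN)'>0$ at the root $0$ as well. In both cases, $xN$ has five roots with positive derivative. Being monic of degree ten, it then has ten simple real roots, and these five are the even-numbered ones.

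Thus $\varphi\in Z$ exactly when $c_3>0$ and $N$ is as in Lemma \ref{lnine}, with $k$ even for $e=1$ and odd for $e=3$. The number of components of $Z$ is respectively $2+3+3+1$ and $1+3+3+2$, that is, nine.

{\em The fibers.} Fix $\varphi\in Z$ and an extension $f_0\in V_6$ depending linearly on $\varphi$. All extensions have the form $f_0+(xy-1)g$ with $g\in V_3$. Such a polynomial is critical at the $n$ points of the hyperbola given by the minima of $\varphi$ exactly when $g$ takes certain prescribed values there. For $e=3$, the condition $F'(0)=0$ also prescribes the coefficient of $y^3$ in $g$. These five conditions determine the arbitrary polynomial $yg(1/y,y)$ of degree at most four by Lagrange interpolation. So the extensions satisfying them form a line
\begin{equation}\label{line}
f_\varphi+t(xy-1)^2,\qquad t\in\R,
\end{equation}
with $f_\varphi$ continuous in $\varphi$.

At each of the $n$ points, the second differential of (\ref{line}) is positive along the hyperbola. It is therefore positive definite exactly for $t$ above some threshold. For $e=1$, the polynomial is then automatically in $\Phi_1$: otherwise it would lie in the closure of $\Phi_3$, where five non-degenerate minima are impossible. For $e=3$, the principal cubic is $c_3s^3+(t+\mathrm{const})s^2+c_{-6}$. It has three distinct real roots exactly for $t$ above another threshold, and then its local minimum is at $0$.

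So $Y$ is an open subset of $Z\times\R$ whose fibers over $Z$ are half-lines. Hence it has nine components.
\end{proof}

\begin{remark}
The proof provides representatives of these classes, which are asked for at the end of \cite{V}. Take $N=\prod_{i=1}^k(x+i)\prod_{j=1}^{9-k}(x-\lambda j)$, where $\lambda$ is any of the $d_k$ positive zeros of the coefficient of $x^6$. Put $\varphi=\int x^{-7}N\,dx$, and take (\ref{line}) with large $t$, or its reflection.
\end{remark}

\section{Polynomials with both minima and maxima}\label{smixed}

\subsection{Divide polynomials}

\begin{definition}
The set $\D_e$ of {\em divide polynomials} consists of the mixed Morse polynomials in $\Phi_e$ that are negative at their minima, positive at their maxima, and zero at all their other complex critical points.
\end{definition}

A {\em figure eight} is a curve $(x-\pi(y))^2=D(y)$, where $\deg\pi\le2$ and $D$ is a real quartic with negative leading coefficient and a double root between two simple real roots.

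\begin{lemma}\label{ldiv}
Every $f\in\D_e$ is maximal. For $e=3$, the curve $f=0$ consists of three real parabolas with six real nodes. For $e=1$, it consists of a figure eight and a real parabola crossing it transversally at four real non-singular points.
\end{lemma}

\begin{proof}
Let $f$ have $m\ge2$ extrema. The singular points of the curve have total Milnor number $10-m$, and the real ones are the $m+e-1$ saddles. Let $\rho$ be the sum of $r_P-1$ over the non-real ones. By (\ref{genus}), $\rho\le2c-3-e$.

If $e=3$, then $c=3$ and $\rho=0$. The components are parabolas, and they are real because their leading coefficients are real and distinct. They are smooth, so $\rho=0$ excludes non-real singular points.

If $e=1$, then $c\ge2$. If $c=3$, only one component is real and there are no saddles, which is false. So $c=2$ and $\rho=0$. The components are a real parabola and a curve $(x-\pi)^2=D$, where the quartic $D$ has negative leading coefficient and is not a square in $\C[y]$. Thus $D$ has at most one multiple root, which must be real. Again there are no non-real singular points. So there are five saddles. Four are the intersections of the components, and the fifth makes the second component a figure eight.
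\end{proof}

Conversely, such a curve has $10-n$ nodes and, by Euler's formula, bounds $n$ bounded regions. Each region contains an extremum of $f$, and this exhausts the ten critical points. So $f$ is Morse, and its minima and maxima correspond to the negative and positive bounded regions. We shall see that both signs always occur, so that $f\in\D_e$.

The values of $y$ for which $f(\cdot,y)$ has three real roots $x_1\le x_2\le x_3$ form an interval. Call a node over the interior of this interval {\em upper} if it is a point where $x=x_2=x_3$. The upper nodes cut the strip $x_2<x<x_3$ into a chain of pieces. Every bounded negative region is one of these pieces, and every piece between two upper nodes is such a region. In particular:

\smallskip
(F) The regions of two consecutive minima touch at exactly one node.

\smallskip
Suppose that three nodes of such a curve merge into an ordinary triple point while the other nodes persist. There remain $n-1$ bounded regions, and counting Milnor numbers shows that each contains one non-degenerate extremum. Shifting a parabola through the triple point in the two $x$-directions creates a small triangle of either sign. We call the two resulting components of $\D_e$ {\em adjacent}.

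\begin{lemma}\label{lcount}
The set $\D_3$ has $3,2,3$ components with passports $(3,1)$, $(2,2)$, $(1,3)$. The reflection preserves only one of the first three and one of the last three. The set $\D_1$ has $2,1,1,2$ components with passports $(4,1)$, $(3,2)$, $(2,3)$, $(1,4)$, and the reflection exchanges the members of each pair. In both cases, the components with any two consecutive passports of the list form a connected graph under adjacency.
\end{lemma}

\begin{proof}
Let $e=3$. Using $\G$, write $f=x(x+A)(x-B)$, where $A(y)$ and $B(y)$ are quadratics with positive leading coefficients. The conditions are that $A$, $B$ and $A+B$ each have two real roots, and that all six roots are distinct. Let $I_A$ and $I_B$ be the intervals on which $A<0$ and $B<0$.

If these intervals meet, then $A+B$ automatically has two real roots. This gives four components: two with nested intervals and two with interlacing ones. If they are disjoint, in either order, then the interval on which $A+B<0$ lies in $I_A$ or in $I_B$. For fixed $I_A,I_B$, these cases occur when the ratio of the leading coefficients of $A$ and $B$ is respectively above one threshold or below another. This gives four more components. The reflection preserves only the two nested ones.

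A root of $A$ gives an upper node if $B<0$ there, a root of $B$ if $A>0$, and a root of $A+B$ if $B>0$. The number of minima is one less than the number of upper nodes. It is therefore two for interlacing intervals. It is three if $I_A\subset I_B$, or if the intervals are disjoint and the roots of $A+B$ lie in $I_A$. In the remaining three components it is one. Passing a root of $A$ through a root of $B$, with $A'+B'\ne0$ there, we see that each interlacing component is adjacent to both nested ones and to the two disjoint ones with the same order of intervals. This proves the lemma for $e=3$.

Let $e=1$. Using $\G$, bring the figure eight to the form
$$x^2=y^2\bigl((1-\nu y)^2-4y^2\bigr),\qquad|\nu|<2 .$$
Its non-singular real points are parametrized by
$$y=\tau/\Delta,\qquad x=(\tau^3-\tau)/\Delta^2,\qquad\Delta=\tau^2+\nu\tau+1,\quad\tau\in\R\setminus\{0\}.$$
Its intersections with a parabola $x=\pi(y)$ are the roots of $\Delta^2\pi(\tau/\Delta)-\tau^3+\tau$. Here the first summand is an arbitrary polynomial of the form $b_0(\tau^4+1)+b_1(\tau^3+\tau)+b_2\tau^2$. So, for every $\nu$, the admissible parabolas correspond bijectively to the sets of four distinct real numbers $\tau_i$ with $E_4(\tau)=1$ and $E_1(\tau)\ne E_3(\tau)$. When $E_4=1$,
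$$\tau_1(E_1-E_3)=(\tau_1\tau_2-1)(\tau_1\tau_3-1)(\tau_1\tau_4-1).$$
The number of negative $\tau_i$ is 0, 2 or 4. In each case, for $\tau_1<\dots<\tau_4$, the numbers $\log|\tau_i|$ fill a convex domain. The condition $E_1\ne E_3$ removes one hyperplane from it: $\tau_1\tau_2=1$ in the middle case, and $\tau_1\tau_4=1$ in the other two. So there are six components.

To identify them, consider the polynomials
$$x(x^2-y^2+y^4)\qquad\text{and}\qquad(x-2y+4y^2)(x^2-y^2+y^4).$$
Each zero curve has a triple point at the origin and two nodes. In the first, both lobes are cut into a negative and a positive region. This gives adjacent components with passports $(3,2)$ and $(2,3)$. In the second, the lobe $y>0$ is cut in this way, the other lobe is negative, and one more negative region lies between the parabola and the lobe $y>0$. This gives adjacent components with passports $(4,1)$ and $(3,2)$. The component with passport $(4,1)$ differs from its reflection by the sign of the frame formed by its minima. Applying the two involutions, we obtain all six components and the required adjacencies.
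\end{proof}

\subsection{Maximal classes}\label{scontr}

Call $f\in X_e^\circ$ {\em spread} if, for some $R>0$, its values at the minima are below $-R$, those at the maxima are above $R$, and all its other critical values have modulus less than $R$. This is an open condition, and divide polynomials satisfy it.

Let $f\in X_e^\circ$ be mixed, and let the values at its non-real critical points be distinct, hence non-real. We use two motions.

{\em Spreading.} Lower all minima and raise all maxima at unit speed. If this motion is tame, then Lemma \ref{lcoll} excludes collisions. By Proposition \ref{plift}, the lift exists for all $t\ge0$. It eventually becomes spread, and it stays spread once it is.

{\em Contraction.} If $f$ is spread, fix its values at the extrema and multiply the other critical values by $1-t$, $0\le t\le1$. Proposition \ref{plift} applies, because $f$ has at most four minima and at most four maxima. For $t<1$, equal values occur only at real points of one Morse index, so by (C) there is no collision. At $t=1$ we obtain a limit polynomial $g$. For the same reason, the extrema of $f$ stay non-degenerate in $g$. All other critical values of $g$ are zero.

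\begin{proposition}\label{pmax}
Every mixed maximal class contains exactly one component of $\D_e$. Thus these classes are listed by Lemma \ref{lcount}.
\end{proposition}

\begin{proof}
In such a class $U$ all critical points are real, so (C) also excludes a collision at $t=1$. The contraction is therefore a continuous retraction of the set of spread polynomials in $U$ onto $U\cap\D_e$. This set of spread polynomials is non-empty by spreading. It is also connected. Indeed, after a small perturbation, any two of its points are joined by a path in $U$ along which spreading is tame. Spreading for a sufficiently long time moves the whole path into this set, while its endpoints never leave the set.
\end{proof}

\subsection{Non-maximal classes}

\begin{lemma}\label{lbirth}
Every mixed class has the form $U|S$ for some mixed maximal class $U$.
\end{lemma}

\begin{proof}
Let $U'$ be mixed and non-maximal. Spread and contract a generic polynomial of $U'$, with all its extrema marked. If the limit $g$ were Morse, it would be a divide polynomial in $U'$, contrary to Lemma \ref{ldiv}. So $g$ has a degenerate real critical point $(x_0,y_0)$, which is not marked. The second differential there is semidefinite. Adding $\pm\varepsilon((x-x_0)^2+(y-y_0)^2)$ makes this point a non-degenerate extremum, and the marked extrema survive. Hence $U'=U''|S$ for a class $U''$ with more extrema. Repeat the argument and use (\ref{trans}).
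\end{proof}

\begin{lemma}\label{lswap}
If $U$ is mixed and maximal, then $U|S$ depends only on $U$ and on the numbers of minima and maxima in $S$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to transfer a mark from a minimum $P$ to a consecutive unmarked minimum $P'$. We shall merge $P$, $P'$ and a saddle into a point of type $\xi^2+\eta^4$, keeping the other critical points non-degenerate. In the deformation $\xi^2+\eta^4+\lambda_2\eta^2+\lambda_1\eta$, a small loop around the origin of the parameter plane carries one minimum to the other through non-degenerate minima. This gives the transfer.

Take $f\in U\cap\D_e$. Move the values at $P$ and $P'$ linearly to $-2$, and those at the other minima to $-3$. By Proposition \ref{plift} and (C), this motion lifts to a path in $\D_e$. Let $Q$ be the node given by (F). Now give $Q$ the value $-2t$, $0\le t\le1$, and fix all other values. Again the lift $f_t$ exists for $t<1$ and has a limit point $g$ at $t=1$, in which only $P,P',Q$ can merge.

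The level $-t$ is non-critical for $0<t\le1$. It lies above $Q$ and below the other saddles. So, for small $t$, the regions of $P$ and $P'$ give one component of $\{f_t\le-t\}$, a closed disc whose only critical points are $P,P',Q$. Non-singular level curves of polynomials in $\Phi_e$ vary by isotopy, their behavior at infinity being fixed by the principal part. Hence this disc persists for all $t<1$ and also for $g$.

All critical points of $g$ in the disc have value $-2$, so each is an absolute minimum on the disc and has index 1. The sum of their indices is 1. Thus there is only one such point. It is a minimum with $\mu=3$, as required.
\end{proof}

\begin{proposition}\label{prest}
For $a,b\ge1$ and $a+b<n$, there is exactly one class with passport $(a,b)$. In particular, it is achiral.
\end{proposition}

\begin{proof}
Consider the maximal classes $U$ with $m_-\ge a$ and $m_+\ge b$. By Lemma \ref{lswap}, each determines a single class $U|S$ with passport $(a,b)$. By Lemma \ref{lbirth}, every class with this passport arises in this way.

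The passports of these $U$ form a string of at least two consecutive terms of the list in Lemma \ref{lcount}. So these classes form a connected graph under adjacency. Let two of them be adjacent, with passports $(a'+1,b')$ and $(a',b'+1)$. The polynomial with a triple point between them has $a'\ge a$ non-degenerate minima and $b'\ge b$ non-degenerate maxima. Marking $a$ and $b$ of these, we see that the two classes lead to the same component of $\M_e(a,b)$, and hence to the same class $U|S$.
\end{proof}

Theorem \ref{main} is now proved. \qed

\section{A problem}

The classifications for $X_9$ and $P_8$ in \cite{Vx9}, \cite{Vp8} also rely on a computer. Do analogs of Proposition \ref{pmark} hold for these singularities, and do they lead to proofs by hand?

\end{document}
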